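\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Cubic graphs with every edge in exponentially many perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bridgeless cubic graph has exponentially many perfect matchings, but a given edge may lie in just one of them, even if the graph is $3$-connected. In this paper, we prove the Lov\'asz--Plummer bound for a prescribed edge: there is a constant $c>0$ such that every edge of a cyclically $4$-edge-connected cubic graph of order $n$ lies in at least $2^{c(n-4)}$ perfect matchings. First, we use rooted joins to extend the Lov\'asz--Plummer bound to nearly cubic graphs. In particular, we show that it holds for $3$-edge-connected graphs of even order $n$ with $3n/2+1$ edges, and fails for $3n/2+2$ edges. Then, we derive the result for one edge, together with a version for all $3$-connected cubic graphs. We end by proving that, if the cyclic connectivity is large in terms of $k$, any $k$ edges lie either in no perfect matching or in exponentially many.
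\end{abstract}

\section{Introduction}

The perfect matchings of cubic graphs form one of the oldest subjects in graph theory. Petersen~\cite{Pe} showed that a bridgeless cubic graph has a perfect matching, and Sch\"onberger~\cite{Sc} that each of its edges lies in one. In the 1970s, Lov\'asz and Plummer conjectured that the number of perfect matchings of such a graph is exponential in its order. This was proved by Voorhoeve~\cite{Vo} for bipartite graphs, by Chudnovsky and Seymour~\cite{CS} for planar graphs, and by Esperet, Kardo\v{s}, King, Kr\'al' and Norine~\cite{EKKKN} in general.

These matchings can be distributed very unevenly. An edge is \emph{lonely} if it lies in exactly one perfect matching. Goedgebeur, Mattiolo, Mazzuoccolo, Renders and Wolf~\cite{GMMRW} describe the $3$-connected cubic graphs with a lonely edge, which can be arbitrarily large (see also~\cite{NMGK,QL}). By a lemma of Esperet, Kr\'al', \v{S}koda and \v{S}krekovski~\cite{EKSS}, all of them are \emph{Klee-graphs}, that is, they arise from $K_4$ by repeatedly expanding a vertex into a triangle. Hence every edge of a cyclically $4$-edge-connected cubic graph other than $K_4$ lies in at least two perfect matchings.

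In this paper, we settle the question of whether ``two'' can be replaced here by ``exponentially many''. We have not seen this question printed as a conjecture, but it is the case left open by the dichotomy of~\cite{EKKKN}. That paper shows that either every edge lies in exponentially many perfect matchings, or two perfect matchings differ on linearly many disjoint cycles. The second alternative says nothing about a given edge. The polyhedral methods of Barvinok~\cite{Ba} and of Abdi, Cornu\'ejols, Dadush and Dalirrooyfard~\cite{ACDD} do not answer the question either: they work near the vector $(\frac13,\dots,\frac13)$, which is not available once an edge is prescribed.

We prove that the answer is yes. Every edge of a cyclically $4$-edge-connected cubic graph of order $n$ lies in at least $2^{c(n-4)}$ perfect matchings, for an absolute constant $c>0$, see Theorem~\ref{thm:main}. Lonely edges show that the connectivity cannot be lowered. We make no attempt to optimize constants.

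We control perfect matchings through \emph{rooted joins} (a term from~\cite{GMMRW}), which are spanning subgraphs that look like a perfect matching except at one vertex. Such subgraphs also occur in the counts for Klee-graphs in~\cite{CPS}. In~\cite{GMMRW}, a rooted join certifies that an edge stops being lonely when a vertex is expanded. Here, a rooted join certifies that a dual variable of the weighted matching problem is small. This gives a substitute for the vector $(\frac13,\dots,\frac13)$.

In Section~\ref{sec:spread}, we reduce the counting problem to finding such a substitute. This step uses the theorem of~\cite{EKKKN}, so we do not give a new proof of that theorem.

In Section~\ref{sec:near}, we extend the Lov\'asz--Plummer bound to nearly cubic graphs, see Theorem~\ref{thm:near}. Goedgebeur, Jooken, Van den Eede and Zamfirescu~\cite{GJVZ} found $2$-connected graphs of minimum degree $3$ with $3n/2+1$ edges and a bounded positive number of perfect matchings. Corollary~\ref{cor:threshold} determines the exact threshold for $3$-edge-connected graphs.

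In Section~\ref{sec:edges}, we prove the main theorem. We then extend it to all $3$-connected cubic graphs, which confirms a conjecture of~\cite{ACDD} for the set-systems arising from these graphs, see Theorem~\ref{thm:3conn}. The last result, Theorem~\ref{thm:k}, deals with several prescribed edges.

\section{Reduction to evenly spread perfect matchings}\label{sec:spread}

In this section we show that it is enough to find a random perfect matching that uses most edges with constant probability.

Graphs may have parallel edges, but no loops. We write $\Phi(H)$ for the number of perfect matchings of $H$. An edge is \emph{admissible} if it lies in a perfect matching. For a graph $H$ of even order and $X\subseteq V(H)$, the cut $\partial_H(X)$ is the set of edges between the \emph{shores} $X$ and $V(H)\setminus X$. It is \emph{odd} if $|X|$ is odd, and \emph{nontrivial} if both shores have at least two vertices.

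\begin{definition}
A graph is \emph{$\varepsilon$-spread} if it has a random perfect matching that contains each admissible edge with probability at least $\varepsilon$.
\end{definition}

The minimax theorem gives the following criterion.

\begin{observation}\label{obs:minimax}
Let $\varepsilon>0$. Suppose that for every $w\colon E(H)\to\mathbb{R}_{\ge0}$ the graph $H$ has a perfect matching of weight at least $\varepsilon\, w(E(H))$. Then all edges of $H$ are admissible and $H$ is $\varepsilon$-spread.
\end{observation}

\begin{theorem}[\cite{EKKKN}]\label{thm:LP}
Every bridgeless cubic graph of order $n$, possibly disconnected and with parallel edges, has at least $2^{n/3656}$ perfect matchings.
\end{theorem}

\begin{lemma}\label{lem:count}
Let $H$ be $\varepsilon$-spread, and suppose that $y$ of its vertices are incident with at least three admissible edges. Then $\Phi(H)\ge 2^{\varepsilon^2y/1828}$.
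\end{lemma}

\begin{proof}
Take three independent copies $M_1,M_2,M_3$ of the random perfect matching. Call a vertex \emph{rainbow} if they cover it by three different edges. At each of the $y$ given vertices, $M_2$ differs from $M_1$ with probability at least $2\varepsilon$, and then $M_3$ differs from both with probability at least $\varepsilon$. So we can fix $M_1,M_2,M_3$ with at least $2\varepsilon^2y$ rainbow vertices.

In the subgraph $M_1\cup M_2\cup M_3$, a vertex that is not rainbow either has degree one, or is incident with an edge lying in only one of the matchings and an edge lying in the other two. Start at a rainbow vertex along its edge in $M_i$, and walk until the next rainbow vertex. The edges traversed lie alternately in $M_i$ only and in both other matchings, and the last one lies in $M_i$. The walk does not return to its start, which has only one edge in $M_i$. Replace each path obtained in this way by an edge of color $i$. This gives a properly $3$-edge-colored, and hence bridgeless, cubic graph $G^*$ on the rainbow vertices.

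A perfect matching $M^*$ of $G^*$ yields a perfect matching of $H$ as follows. On a path whose edge is in $M^*$ we take the edges in odd positions, and on any other path those in even positions. On the components of $M_1\cup M_2\cup M_3$ without rainbow vertices we take $M_1$. This map is injective, so the claim follows from Theorem~\ref{thm:LP}.
\end{proof}

\section{Nearly cubic graphs}\label{sec:near}

In this section we prove an exponential bound for graphs whose degrees are close to three. The \emph{defect} of a graph $H$ is $\sum_{v\in V(H)}|d_H(v)-3|$.

A graph with a perfect matching is \emph{elementary} if its admissible edges form a connected spanning subgraph. It is \emph{matching covered} if, in addition, all its edges are admissible. A graph $K$ is \emph{factor-critical} if $K-a$ has a perfect matching for every vertex $a$. We call a vertex $v$ of $H$ \emph{critical} if $H-v$ is factor-critical. A \emph{barrier} is a nonempty set $B$ of vertices such that $H-B$ has exactly $|B|$ odd components. Every perfect matching then matches the vertices of $B$ into distinct odd components. We need the following standard facts.

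\begin{theorem}[{see \cite[Chapters 3--5]{LP}}]\label{thm:facts}
Let $H$ be a graph with a perfect matching.
\begin{enumerate}[i)]
\item $H$ is elementary if and only if there is no barrier $B$ such that $H-B$ has an even component. An elementary graph of order at least four is $2$-connected.
\item If $a\ne b$ and $H-a-b$ has no perfect matching, then some barrier contains $a$ and $b$. If $B$ is an inclusion-wise maximal barrier, then every component of $H-B$ is factor-critical.
\item If $H$ is bipartite of order at least four, with classes $A$ and $A'$, then the following are equivalent: $H$ is elementary; $H$ is matching covered; $H-a-b$ has a perfect matching for all $a\in A$ and $b\in A'$; $|N(X)|>|X|$ for every nonempty proper subset $X$ of $A$.
\end{enumerate}
\end{theorem}

\subsection{Rooted joins}

A \emph{join rooted in $b$ and avoiding $h$} is a spanning subgraph of $H-h$ in which $b$ has degree two and all other vertices have degree one. If $H$ is cubic and $bh$ is an edge, then adding $bh$ gives a join rooted in $b$ in the sense of~\cite{GMMRW}.

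\begin{lemma}\label{lem:bip}
A matching covered bipartite graph $H$ of order at least four and defect at most $s$ is $\frac1{3+s}$-spread.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the classes of $H$, let $w\ge0$ be a weight function, and let $W$ be the maximum weight of a perfect matching. By linear programming duality, there is $\pi\colon V(H)\to\mathbb{R}$ with $\sum_v\pi(v)=W$ and $\pi(a)+\pi(b)\ge w(f)$ for each edge $f=ab$. Hence every subgraph $J$ satisfies
\begin{equation}\label{eq:bip}
\sum_v d_J(v)\pi(v)\ge w(J)\ge0.
\end{equation}
We add a constant to $\pi$ on $A$ and subtract it on $A'$, so that $\min_A\pi=\pi(a_0)=0$ for some $a_0\in A$.

Let $a\in A\setminus\{a_0\}$, and let $b$ be a neighbor of $a_0$. A perfect matching of $H-a-b$, together with $a_0b$, is a join rooted in $a_0$ and avoiding $a$. For this join, \eqref{eq:bip} reads $W-\pi(a)\ge0$. So $0\le\pi\le W$ on $A$.

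Every $b\in A'$ has a neighbor in $A$, so $\pi(b)\ge-W$. Applying \eqref{eq:bip} to a perfect matching of $H-a_0-b$ gives $\pi(b)\le W$. Thus $|\pi|\le W$ everywhere, and \eqref{eq:bip} with $J=H$ yields
\[
w(E(H))\le 3W+\sum_v(d_H(v)-3)\pi(v)\le(3+s)W.
\]
Observation~\ref{obs:minimax} completes the proof.
\end{proof}

For general graphs we use the dual form of Edmonds' theorem. A family of vertex sets is \emph{cross-free} if any two members are disjoint, are nested, or cover all vertices.

\begin{theorem}[{\cite{Ed}, see \cite[Chapters 25 and 26]{Schr}}]\label{thm:dual}
Let $H$ have a perfect matching, let $w\colon E(H)\to\mathbb{R}$, and let $W$ be the maximum weight of a perfect matching. There are $\pi\colon V(H)\to\mathbb{R}$, a cross-free family $\mathcal{L}$ of shores of nontrivial odd cuts, and numbers $z_X\ge0$ for $X\in\mathcal{L}$, such that $\sum_v\pi(v)-\sum_Xz_X=W$ and
\[
\pi(a)+\pi(b)-\sum_{X:\,f\in\partial(X)}z_X\ge w(f)\qquad\text{for every edge }f=ab.
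\]
\end{theorem}

\begin{lemma}\label{lem:critical}
Let $H$ be a graph of order at least four and defect at most $s$ with a perfect matching. Suppose that every odd cut has at least three edges, and that every vertex of degree at least four is critical. Then all edges of $H$ are admissible and $H$ is $\frac1{3+s}$-spread.
\end{lemma}

\begin{proof}
Let $w\ge0$, and take $W,\pi,\mathcal{L},z$ as in Theorem~\ref{thm:dual}. Every subgraph $J$ satisfies
\begin{equation}\label{eq:dual}
\sum_vd_J(v)\pi(v)-\sum_{X\in\mathcal{L}}z_X\,|J\cap\partial(X)|\ge w(J)\ge0.
\end{equation}

We claim that $\pi(h)\le W$ for every critical vertex $h$. Replace each member of $\mathcal{L}$ that contains $h$ by its complement. Now any two members are disjoint or nested, and all are proper subsets of $V(H)\setminus\{h\}$. The maximal members and the remaining single vertices therefore partition $V(H)\setminus\{h\}$ into at least two parts. Since $H-h$ is connected, it has an edge $ab$ between two different parts. No member of $\mathcal{L}$ contains both $a$ and $b$.

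Let $N_a$ and $N_b$ be perfect matchings of $H-h-a$ and $H-h-b$, respectively. Then $J=N_a+ab$ is a join rooted in $b$ and avoiding $h$, and $d_J(v)+d_{N_b}(v)=2$ for all $v\ne h$. Let $X\in\mathcal{L}$. As $|X|$ is odd, $N_a$ meets $\partial(X)$ if $a\notin X$, and $N_b$ meets $\partial(X)$ if $b\notin X$. If $X$ contains one of $a$ and $b$, then $ab\in\partial(X)$. In all cases,
\[
|J\cap\partial(X)|+|N_b\cap\partial(X)|\ge2.
\]
Adding \eqref{eq:dual} for $J$ and for $N_b$ gives $2W-2\pi(h)\ge0$, which proves the claim.

All degrees are at least three, since trivial cuts are odd. So \eqref{eq:dual} with $J=H$ gives
\[
w(E(H))\le3W+\sum_v(d_H(v)-3)\pi(v)\le(3+s)W,
\]
and we conclude by Observation~\ref{obs:minimax}.
\end{proof}

The value $\frac1{3+s}$ is attained by the odd wheels. Recall that a \emph{brick} is a $3$-connected graph in which every vertex is critical. Lemmas~\ref{lem:count} and~\ref{lem:critical} give the following.

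\begin{corollary}
A brick with $n$ vertices and $m$ edges has at least $2^{n/(1828(2m-3n+3)^2)}$ perfect matchings.
\end{corollary}

\subsection{Decomposition along barriers}

Let $\mathcal{N}_s$ be the class of elementary graphs of order at least four and defect at most $s$ in which every nontrivial odd cut has at least three edges. These graphs have minimum degree at least two. We call a vertex \emph{bad} if it has degree two, or if it has degree at least four and is not critical.

Let $H\in\mathcal{N}_s$, and let $B$ be a maximal barrier with $|B|\ge2$. We obtain a bipartite graph $H_B$ by deleting the edges inside $B$ and contracting each component of $H-B$ to a vertex. For a component $K$ with more than one vertex, we obtain $H_K$ by contracting $V(H)\setminus V(K)$ to a vertex $h_K$. Edges keep their names in these graphs.

\begin{observation}\label{obs:glue}
The perfect matchings of $H$ are exactly the unions of a perfect matching of $H_B$ and a perfect matching of each $H_K$ that agree on the cuts $\partial(K)$. Since each $K$ is factor-critical, every edge of $\partial(K)$ is admissible in $H_K$.
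\end{observation}

\begin{lemma}\label{lem:barrier}
With this notation, the following statements hold.
\begin{enumerate}[i)]
\item At most $s/2$ edges lie inside $B$, and $H_B$ is matching covered with defect at most $2s$.
\item Each $H_K$ belongs to $\mathcal{N}_s$.
\item Every bad vertex of $H_K$ lies in $K$ and is bad in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Perfect matchings of $H$ restrict to perfect matchings of $H_B$ and of each $H_K$, so these graphs are elementary. By Theorem~\ref{thm:facts}, $H_B$ is matching covered.

Let $\iota$ be the number of edges inside $B$. Let $s_0$ be the sum of $|d_H(v)-3|$ over the vertices $v$ that lie in $B$ or are isolated in $H-B$. The graph $H-B$ has $|B|$ components, so counting edge-ends at $B$ gives
\begin{equation}\label{eq:barrier}
2\iota+\sum_K(|\partial(K)|-3)\le s_0.
\end{equation}
Here $K$ ranges over the components with more than one vertex. Each such $\partial(K)$ is a nontrivial odd cut, so every term of the sum is nonnegative.

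Point $i)$ follows, as the defect of $H_B$ is at most $s_0$ plus the left-hand side of \eqref{eq:barrier}.

Proof of point $ii)$. The vertices of $K$ contribute at most $s-s_0$ to the defect of $H_K$, and $h_K$ contributes at most $s_0$ by \eqref{eq:barrier}. Moreover, every nontrivial odd cut of $H_K$ is a nontrivial odd cut of $H$.

Proof of point $iii)$. The vertex $h_K$ is critical and has degree at least three. The vertices of $K$ keep their degrees. So it suffices to show that a vertex $v$ of $K$ that is critical in $H$ is critical in $H_K$. First, $H_K-v-h_K=K-v$ has a perfect matching. Next, let $a\in V(K)\setminus\{v\}$. The set $B$ is a barrier of $H-v-a$, and $K-v-a$ has odd order. Hence a perfect matching of $H-v-a$ has exactly one edge in $\partial(K)$, and it restricts to a perfect matching of $H_K-v-a$.
\end{proof}

\begin{proposition}\label{prop:spread}
If $H\in\mathcal{N}_s$ has $b$ bad vertices, then $H$ has at most $bs/2$ inadmissible edges and is $(3+2s)^{-b-1}$-spread.
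\end{proposition}

\begin{proof}
We use induction on $b$. For $b=0$ we apply Lemma~\ref{lem:critical}. So let $v$ be a bad vertex.

If $v$ has degree two, then $N(v)$ is a barrier of size two, and we extend it to a maximal barrier $B$. We have $v\notin B$, because edges inside $B$ are inadmissible. So $v$ is isolated in $H-B$. If $v$ has degree at least four, then $v$ is not critical, and Theorem~\ref{thm:facts} gives a maximal barrier $B$ with $v\in B$ and $|B|\ge2$. In both cases, Lemma~\ref{lem:barrier} shows that the graphs $H_K$ have at most $b-1$ bad vertices in total.

By Observation~\ref{obs:glue} and Lemma~\ref{lem:barrier}, an inadmissible edge of $H$ lies inside $B$ or is inadmissible in some $H_K$. By induction, there are at most $s/2+(b-1)s/2$ such edges.

Put $\delta=(3+2s)^{-1}$. By Lemma~\ref{lem:bip}, $H_B$ has a random perfect matching $M_B$ containing each edge with probability at least $\delta$. By induction, each $H_K$ has a random perfect matching $M_K$ containing each admissible edge with probability at least $\delta^b$. We first draw $M_B$. Then, for each $K$, we draw $M_K$ conditioned on containing the edge of $M_B$ in $\partial(K)$. The union is a perfect matching of $H$. It contains an admissible edge $g$ of $K$ with probability
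\[
\sum_{f\in\partial(K)}\Pr(f\in M_B)\Pr(g\in M_K\mid f\in M_K)
\ \ge\ \delta\sum_{f\in\partial(K)}\Pr(f,g\in M_K)\ \ge\ \delta^{b+1}.
\]
Every other admissible edge of $H$ is an edge of $H_B$.
\end{proof}

From now on, let $c_s=(3+2s)^{-2s-2}/3656$.

\begin{theorem}\label{thm:near}
Let $H$ be an elementary graph of order $n\ge4$ and defect at most $s$ in which every nontrivial odd cut has at least three edges. Then $\Phi(H)\ge2^{c_sn}$.
\end{theorem}

\begin{proof}
There are at most $s$ bad vertices. By Proposition~\ref{prop:spread}, $H$ is $(3+2s)^{-s-1}$-spread, and all but at most $s+s^2$ vertices are incident with at least three admissible edges. If $n\ge2(s+s^2)$, the bound follows from Lemma~\ref{lem:count}. Otherwise $c_sn\le1$, and an elementary graph of order at least four has at least two perfect matchings.
\end{proof}

\begin{corollary}\label{cor:threshold}
The following statements hold.
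\begin{enumerate}[i)]
\item Every $3$-edge-connected graph of even order $n\ge4$ with at most $3n/2+1$ edges has at least $2^{c_2n}$ perfect matchings.
\item There are $3$-edge-connected graphs of arbitrarily large order $n$ with $3n/2+2$ edges and exactly six perfect matchings.
\end{enumerate}
\end{corollary}

\begin{proof}
Proof of point $i)$. Such a graph $H$ has defect at most two. For a nonempty set $B$ of vertices, each component of $H-B$ sends at least three edges to $B$, and the degrees in $B$ sum to at most $3|B|+2$. So $H-B$ has at most $|B|$ components. By Tutte's theorem and Theorem~\ref{thm:facts}, $H$ is elementary, and Theorem~\ref{thm:near} applies.

Proof of point $ii)$. Take a large $3$-connected cubic graph $G$ with a lonely edge $uv$, as given in~\cite{GMMRW}. Replace $u$ and $v$ by a copy of $K_{3,3}$, and attach the four edges of $\partial(\{u,v\})$ to vertices of one of its classes. The new graph has the stated number of edges. A cut that splits the copy of $K_{3,3}$ has at least three edges, and every other cut is a cut of $G$. Every perfect matching is the union of one of the six perfect matchings of $K_{3,3}$ and the unique perfect matching of $G-u-v$.
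\end{proof}

\section{Cubic graphs with prescribed edges}\label{sec:edges}

In this section we apply Theorem~\ref{thm:near} to the graph that remains when the ends of the prescribed edges are deleted.

A cubic graph is \emph{cyclically $\zeta$-edge-connected} if no cut with fewer than $\zeta$ edges has a cycle in both shores. In a cubic graph we have $|\partial(X)|\equiv|X|\pmod 2$, and $|\partial(X)|\ge|X|+2$ whenever $X$ induces a nonempty forest. This gives the following.

\begin{observation}\label{obs:small}
In a cyclically $\zeta$-edge-connected cubic graph, a cut with $j<\zeta$ edges and nonempty shores has a shore that induces a forest on at most $j-2$ vertices.
\end{observation}

\subsection{One edge in a cyclically \texorpdfstring{$4$}{4}-edge-connected graph}

Let $c=c_4$, and let $G$ be a cyclically $4$-edge-connected cubic graph of order at least four. By Observation~\ref{obs:small}, every nontrivial cut of $G$ has at least four edges, and at least five if it is odd. In particular, $G$ is simple.

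\begin{lemma}\label{lem:pole}
Let $U$ be an induced subgraph of $G$ with $|\partial_G(U)|=4$. If $U$ has a perfect matching, then $\Phi(U)\ge2^{c(|V(U)|-2)}$.
\end{lemma}

\begin{proof}
We use induction on $|V(U)|$. The case $|V(U)|=2$ is trivial, so let $|V(U)|\ge4$. By parity, at least two vertices of $G$ lie outside $U$. The graph $U$ has defect four. It has minimum degree at least two, since otherwise deleting one vertex from $U$ would give a nontrivial cut of $G$ with at most three edges. If $\partial_U(X)$ is a nontrivial odd cut of $U$, then
\[
2|\partial_U(X)|+4=|\partial_G(X)|+|\partial_G(V(U)\setminus X)|\ge10,
\]
so $|\partial_U(X)|\ge3$. Hence, if $U$ is elementary, the claim follows from Theorem~\ref{thm:near}.

Assume that $U$ is not elementary. Let $B$ be a smallest barrier of $U$ such that $U-B$ has an even component $K$. Every edge of $G$ that leaves a component $D$ of $U-B$ ends in $B$ or leaves $U$. Therefore
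\[
\sum_D|\partial_G(D)|\le3|B|+4.
\]
Each of the $|B|$ odd components contributes at least three to this sum, and $K$ contributes at least four. So equality holds throughout. It follows that $K$ is the only even component, that $|\partial_G(K)|=4$, that the odd components are single vertices, and that $B$ is independent.

Let $I$ be the set of these single vertices. Then $L=U-V(K)$ is bipartite with classes $I$ and $B$, and its defect is at most eight. Every perfect matching of $U$ matches $B$ with $I$, so
\[
\Phi(U)=\Phi(L)\,\Phi(K).
\]

We claim that $L$ is matching covered. We have $|B|\ge2$, as $U$ is simple and has minimum degree at least two. Suppose that $|N(I')|\le|I'|$ for a nonempty proper subset $I'$ of $I$, where neighbors are taken in $U$. Since $U$ has a perfect matching, equality holds and $N(I')$ is a barrier whose odd components are exactly the vertices of $I'$. The vertices of $K$ then lie in an even component of $U-N(I')$. This contradicts the choice of $B$, and the claim follows from Theorem~\ref{thm:facts}.

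By Lemma~\ref{lem:bip}, $L$ is $\frac1{11}$-spread, and all but at most eight of its vertices have degree three. If $|V(L)|\ge16$, Lemma~\ref{lem:count} gives $\Phi(L)\ge2^{|V(L)|/(121\cdot3656)}$. Otherwise we use $\Phi(L)\ge2$. In both cases $\Phi(L)\ge2^{c|V(L)|}$. Applying the inductive hypothesis to $K$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Every edge of a cyclically $4$-edge-connected cubic graph of order $n\ge4$ lies in at least $2^{c(n-4)}$ perfect matchings.
\end{theorem}

\begin{proof}
For an edge $uv$ of such a graph $G$, the graph $U=G-u-v$ has a perfect matching by~\cite{Sc}, and $|\partial_G(U)|=4$. Apply Lemma~\ref{lem:pole}.
\end{proof}

\subsection{One edge in a \texorpdfstring{$3$}{3}-connected graph}

Let $G$ be a $3$-connected cubic graph. The shores of its $3$-edge-cuts form a cross-free family. Indeed, if two shores $X$ and $Y$ crossed, we could assume by taking complements that $|X\cap Y|$ is even. Then $\partial(X\cap Y)$ and $\partial(X\cup Y)$ would both have at least four edges, contradicting submodularity.

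Contracting either shore of a nontrivial $3$-edge-cut gives a smaller $3$-connected cubic graph. By repeating this, we obtain a list of cyclically $4$-edge-connected cubic graphs, which does not depend on the order of the contractions. Let $\kappa(G)$ be the sum of $|V(G')|-4$ over the graphs $G'$ in the list. Thus $\kappa(G)=0$ exactly when $G$ is a Klee-graph. We call a perfect matching \emph{tight} if it meets every $3$-edge-cut in exactly one edge.

\begin{theorem}\label{thm:3conn}
For a $3$-connected cubic graph $G$, the following statements hold.
\begin{enumerate}[i)]
\item Every edge lies in at least $2^{c\kappa(G)}$ tight perfect matchings.
\item If the convex hull of the tight perfect matchings has dimension $d(G)$, then there are at least $2^{c\,d(G)}$ of them.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove point $i)$ and the inequality $d(G)\le\kappa(G)+2$ by induction on the order $n$ of $G$.

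If $G$ has no nontrivial $3$-edge-cut, then every perfect matching is tight, and $i)$ is Theorem~\ref{thm:main}. Moreover, $d(K_4)=2$. For $n\ge6$, the degree equations give $d(G)\le n/2+1\le\kappa(G)+2$.

Otherwise, let $G_1$ and $G_2$ be the two contractions along a nontrivial $3$-edge-cut $C$, so that $\kappa(G)=\kappa(G_1)+\kappa(G_2)$. Every $3$-edge-cut of $G$ is a cut of $G_1$ or of $G_2$. So the tight perfect matchings of $G$ are the unions of tight perfect matchings of $G_1$ and $G_2$ that use the same edge of $C$. As in~\cite{EKKKN}, an edge of $G_1$, say, lies in at least $2^{c\kappa(G_1)}$ of those of $G_1$, and each of them extends in at least $2^{c\kappa(G_2)}$ ways. This proves $i)$. The convex hull for $G_2$ has a two-dimensional projection onto the coordinates of $C$, so $d(G)\le d(G_1)+d(G_2)-2\le\kappa(G)+2$.

For point $ii)$, we apply $i)$ to the three edges at a vertex. This gives at least $3\cdot2^{c\kappa(G)}\ge2^{c\,d(G)}$ tight perfect matchings.
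\end{proof}

Point $i)$ is a quantitative form of the lemma of~\cite{EKSS}: if some edge lies in at most $k$ perfect matchings, then $\kappa(G)=O(\log k)$.

Point $ii)$ concerns a conjecture of~\cite{ACDD}. It states that, for a cube-ideal set-system of connectivity $\lambda\ge3$, the smallest face of the convex hull containing $(\frac1\lambda,\dots,\frac1\lambda)$ has exponentially many vertices in terms of its dimension. This is proved in~\cite{ACDD} when the dimension is linear in the number of coordinates. The spanning subgraphs of $G$ with all degrees odd form such a set-system with $\lambda=3$, and the vertices of the face are the tight perfect matchings. So point $ii)$ proves the conjecture for these set-systems, in every dimension. We do not settle it in general.

\subsection{Several edges}

Theorem~\ref{thm:main} fails for two edges. In the prism over a long even cycle, choose an edge of one cycle, and the edge of the other cycle that is shifted by one step. These two edges lie in exactly one perfect matching. We now show that higher cyclic connectivity excludes such examples.

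\begin{theorem}\label{thm:k}
For every $k\ge1$ there are $\zeta$ and $\gamma>0$ with the following property. In a cyclically $\zeta$-edge-connected cubic graph of order $n\ge\zeta$, every set of $k$ edges lies either in no perfect matching or in at least $2^{\gamma n}$ perfect matchings.
\end{theorem}

\begin{proof}
Put $t=4k$, $q=2k\cdot3^{t+2}$, $s=t+2q$ and $\zeta=4s^2$. Let $G$ be such a graph, and suppose that $k$ given edges lie in a perfect matching. Let $S$ be the set of their ends and let $U=G-S$. Then $U$ has a perfect matching and $|\partial_G(S)|\le t$.

We first claim that $U$ has at most $q$ inadmissible edges. Let $f$ be one of them, and let $B$ be a maximal barrier of $U$ containing both ends of $f$. The components $D$ of $U-B$ are factor-critical. If $\iota$ edges lie inside $B$, then counting edges gives
\[
2\iota+\sum_D(|\partial_G(D)|-3)\le t,
\]
where all terms are nonnegative. We distinguish two cases.

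Suppose first that some component $D$ has more than one vertex. Then $D$ contains a cycle and $|\partial_G(D)|\le t+3$. By Observation~\ref{obs:small}, $G-V(D)$ is a forest on at most $t+1$ vertices. In particular, all other components of $U-B$ are single vertices. Let $T$ be the tree of this forest that contains $f$. Assume that $T$ avoids $S$, so that it consists of $\beta$ vertices of $B$ and $\sigma$ single components. Counting the edges of $T$ gives $\beta+\sigma-1\ge3\sigma+1$. On the other hand, a perfect matching of $U$ matches these $\beta$ vertices into distinct components, so $\beta\le\sigma+1$. This is a contradiction. Hence $T$ meets $S$, and $f$ is within distance $t$ of $S$. At most $q$ edges have this property, so the claim holds if this case occurs for every $f$.

Suppose now that, for some $f$, all components are single vertices, and let $I$ be the set of these vertices. Deleting the at most $t/2$ edges inside $B$ leaves a bipartite graph $U'$ of defect at most $2t$, with the same perfect matchings as $U$. Let $Q_1,\dots,Q_r$ be the components of the graph of its admissible edges. By the Dulmage--Mendelsohn decomposition (see \cite[Chapter 4]{LP}), we can order them so that each set $Z_j=V(Q_1)\cup\dots\cup V(Q_j)$ contains all neighbors in $U'$ of $Z_j\cap I$. Comparing the degree sums of $Z_j\cap I$ and $Z_j\cap B$ gives $|\partial_{U'}(Z_j)|\le2t$, and so $|\partial_G(Z_j)|\le4t$. By Observation~\ref{obs:small}, $|Z_j|\le4t$ or $|Z_j|\ge n-4t$ for each $j$. Therefore some $Q_j$ has at least $n-8t$ vertices. By Theorem~\ref{thm:facts}, all edges of $U'$ with both ends in $Q_j$ are admissible. So $U$ has at most $25t\le q$ inadmissible edges, and the claim is proved.

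The admissible edges of $U$ thus form a graph of defect at most $s$. This graph has at most $s$ components, and at most $s$ edges of $G$ leave each of them. By Observation~\ref{obs:small} and since $n\ge4s^2$, one component $Q$ has at least $n-s$ vertices. The graph $Q$ is matching covered, and $\Phi(U)\ge\Phi(Q)$.

It remains to remove the nontrivial odd cuts of $Q$ with fewer than three edges. Such a cut has exactly two edges, and every perfect matching uses exactly one of them. At most $s+2$ edges of $G$ leave either shore, so one shore has at most $s$ vertices. We contract this shore to a vertex of degree two. The resulting graph is matching covered, and each of its perfect matchings extends to one of $Q$. The defect does not increase, because by parity the shore contains a vertex whose degree is not three.

We repeat this as long as possible. Each cut that we meet is also a cut of $Q$, and we always contract the shore that represents at most $s$ vertices of $Q$. The final graph has at most $s$ contracted vertices, since each contributes one to the defect. So it has order at least $n-s-s^2\ge n/2$, and it belongs to $\mathcal{N}_s$. By Theorem~\ref{thm:near}, the statement holds with $\gamma=c_s/2$.
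\end{proof}

\end{document}
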